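\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\BPR}{{BP\mathbb R}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Effective Borsuk-Ulam theorems]{Stable Euler classes and effective Borsuk-Ulam theorems for $p$-groups}
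\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartsch showed that, for a finite $p$-group $G$, an equivariant map $S(V)\to S(W)$ of representation spheres without fixed points forces $\dim W$ to tend to infinity with $\dim V$. His proof uses the Segal conjecture and gives no rate. We prove an explicit bound for every finite $p$-group: $\dim V$ is at most a tower of $\ell$ exponentials in $O(\dim W\log\dim W)$, where $p^\ell$ is the order of the Frattini subgroup. More generally, we bound the connectivity of any $G$-space mapping to a fixed point free $G$-complex of given dimension. The main step is a quantitative form of the theorems of Lin and Gunawardena, valid for non-split central extensions. For dihedral $2$-groups we obtain polynomial bounds by means of Real bordism. As an application, we make effective a theorem of Dol'nikov and Karasev on fields of quadratic forms over Grassmannians.
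\end{abstract}
\maketitle

\section*{Introduction}
The extent to which the Borsuk-Ulam theorem holds for a finite group $G$ is measured by the {\em Borsuk-Ulam function} $b_G$ of Bartsch \cite{Bartsch}. By definition, $b_G(n)$ is the least value of $\dim W$ for which there is a $G$-map $S(V)\to S(W)$, where $V$ and $W$ are orthogonal representations with $V^G=W^G=0$ and $\dim V\ge n$. For an elementary abelian $p$-group, Euler classes in mod $p$ cohomology give $b_G(n)\ge n$. For cyclic $p$-groups, $K$-theory gives linear lower bounds; see the work of Stolz \cite{Stolz}, Meyer \cite{Meyer} and Crabb \cite{Crabb}.

Bartsch proved that $b_G(n)$ tends to infinity for every $p$-group, and for no other non-trivial finite group \cite{Bartsch}; see also \cite{BCP, BartschBook}. The argument rests on Carlsson's solution of the Segal conjecture \cite{Carlsson}. This is a statement about an inverse limit over the skeleta of $BG$, and it does not say on which skeleton a given class first becomes non-zero. The resulting lack of estimates has been pointed out by Marzantowicz, de Mattos and dos Santos \cite{MMS} and by Dol'nikov and Karasev \cite{DK}, whose Dvoretzky type theorems are ineffective for this reason. We know of no explicit unbounded lower bound for $b_G$ in the literature for any non-abelian $p$-group.

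Our purpose is to give such a bound for all $p$-groups. Let $p^\ell$ be the order of the Frattini subgroup of $G$, let $\psi(T)=T^{10T}$ and let $\psi^\ell$ be the $\ell$-fold iterate of $\psi$. We show that if an $(n-1)$-connected $G$-space maps equivariantly to a $d$-dimensional $G$-complex without fixed points, then
\[
n<\psi^\ell\bigl(2(d+1)|G|\bigr);
\]
this is Theorem~\ref{thm:Main}. For $\ell\ge1$ it follows that, for large $n$,
\[
b_G(n)\ge c_G\cdot\frac{\log^{(\ell)}n}{\log^{(\ell+1)}n},
\]
with $c_G>0$ and $\log^{(\ell)}$ the iterated logarithm. For an extraspecial group, of any order, one has $\ell=1$. We do not claim that these bounds are sharp, and we do not determine the true order of growth of $b_G$.

In section~\ref{sec:Euler} we reduce the problem to the non-vanishing of a stable Euler class on a skeleton of $BG$. We keep track of such classes by a truncation of the Adams resolution, described in section~\ref{sec:Adams}. This truncation is the d\'ecalage used in \cite{LevSlice, GIKR}. Its virtue here is that its layers do not see the twisting in a central extension. The idea of modifying the Adams filtration in order to pass through a group extension goes back to Ravenel's proof of the Segal conjecture for cyclic groups \cite{RavenelSegal}.

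Section~\ref{sec:background} collects the facts we need about the Singer construction, due to Lin, Davis, Mahowald and Adams \cite{LDMA} and to Adams, Gunawardena and Miller \cite{AGM}. In section~\ref{sec:Central} we extract a rate of convergence from these facts and use it to control inflation along a central extension by $\Z/p$. The general bound follows by induction in section~\ref{sec:General}. Carlsson's theorem is not used.

For dihedral $2$-groups one can do much better by a different method. In section~\ref{sec:Dihedral} we use the computation of Real bordism by Hu and Kriz \cite{HK} to prove a polynomial bound; for the dihedral group of order eight it reads $b_G(n)\ge\sqrt{n}/4$. Real theories were applied earlier to non-immersion problems by Kitchloo and Wilson \cite{KW}. The last section treats fields of quadratic and hermitian forms over Grassmannians.

\section{Equivariant maps and stable Euler classes}\label{sec:Euler}

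Throughout, $p$ is a prime and all groups are finite unless stated otherwise. A {\em $G$-complex} is a $G$-CW complex, and representations are real, orthogonal and finite dimensional. We write $S(U)$ for the unit sphere of a representation $U$, $S^U$ for its one-point compactification and $mU$ for the sum of $m$ copies of $U$. We fix a contractible free $G$-complex $EG$, with $n$-skeleton $EG^{(n)}$.

A {\em spectrum with $G$-action} is a functor from $BG$ to the $\infty$-category of spectra. Such an object $E$ has homotopy fixed points $E^{hG}$ and homotopy orbits $E_{hG}$. For a $G$-complex $X$ we put
\[
E^0_G(X):=\pi_0F(X_+,E)^{hG},
\]
so a class in $\pi_0E^{hG}$ can be restricted to any $X$. We use the same notation for $S^U$ and its suspension spectrum. The inclusion $S^0\to S^U$ defines the {\em stable Euler class}
\[
a_U\in\pi_0(S^U)^{hG}.
\]

\begin{lemma}\label{lem:Maps}
1. Let $X$ be an $(n-1)$-connected $G$-space, $n\ge0$. Then every free $G$-complex of dimension at most $n$ admits a $G$-map to $X$.\\
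2. Let $W$ be a representation such that $W^{G'}\neq0$ for each proper subgroup $G'\subset G$, and let $Y$ be a $G$-complex of dimension at most $d$ with $Y^G=\emptyset$. Then there is a $G$-map $Y\to S((d+1)W)$.\\
3. If a $G$-complex $X$ admits a $G$-map to $S(U)$, then $a_U$ restricts to zero on $X$.
\end{lemma}

\begin{proof}
The maps in (1) and (2) are constructed cell by cell. A $G$-map to a $G$-space $X'$ extends over a cell $G/G'\times D^i$ as soon as $(X')^{G'}$ is $(i-1)$-connected. This gives (1). In (2) only proper subgroups $G'$ occur, and $S((d+1)W)^{G'}$ is a sphere of dimension at least $d$. For (3), the composition $S(U)_+\to S^0\to S^U$ is equivariantly null-homotopic.
\end{proof}

\section{Truncated Adams resolutions}\label{sec:Adams}

Let $H=H\F_p$ and let $A$ be the mod $p$ Steenrod algebra. Homology and cohomology have coefficients in $\F_p$. For a graded left module $M$ over a subalgebra $A'\subset A$, we abbreviate $\Tor^{A'}_{s,t}(\F_p,M)$ to $\Tor^{A'}_{s,t}(M)$; here $s$ is the homological degree and $t$ is the internal degree.

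A spectrum $X$ has the cosimplicial Adams resolution $X\to X\wedge H^{\wedge(\bullet+1)}$. We apply the Postnikov truncation $\tau_{\le t}$ in each cosimplicial degree and set
\[
D_tX:=\Tot\,\tau_{\le t}\bigl(X\wedge H^{\wedge(\bullet+1)}\bigr).
\]
This gives a tower $\ldots\to D_tX\to D_{t-1}X\to\ldots$ under $X$. Let $\gr_tX$ be the fiber of $D_tX\to D_{t-1}X$. These constructions are functorial, so they apply to spectra with $G$-action.

\begin{lemma}\label{lem:Tower}
1. For $E$ a spectrum with $G$-action, $\pi_j(D_tE)^{hG}=0$ for $j>t$, and the restriction map
\[
\pi_0(D_tE)^{hG}\to (D_tE)^0_G(EG^{(n)})
\]
is injective for $n\ge t$.\\
2. Let $E'\to E\to E''$ be a cofiber sequence of spectra with $G$-action such that $H_*E'\to H_*E$ is injective. Then $D_tE'\to D_tE\to D_tE''$ is a cofiber sequence.\\
3. Suppose that $E$ is bounded below, that each $H_iE$ is finite dimensional and that $G$ acts trivially on $H_*E$. Then there is an isomorphism, natural in such $E$,
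\[
\pi_j(\gr_tE)^{hG}\cong\bigoplus_{i+s=t-j}H^i(G)\otimes\Tor^A_{s,t}(H^*E)^\vee .
\]
\end{lemma}

\begin{proof}
Spectra with homotopy groups in degrees $\le t$ are closed under limits, which gives the first assertion of (1). The fiber of
\[
(D_tE)^{hG}\to F(EG^{(n)}_+,D_tE)^{hG}
\]
is a limit of extensions of products of the spectra $\Sigma^{-i}D_tE$ with $i>n$. Its homotopy groups thus lie in degrees $\le t-n-1<0$, giving the second assertion.

In (2), the K\"unneth formula shows that the sequence gives a short exact sequence of homotopy groups after smashing with $H^{\wedge(s+1)}$. Such a cofiber sequence is preserved by $\tau_{\le t}$, and $\Tot$ is exact.

For (3), let $M^\bullet$ be the cosimplicial $\F_p[G]$-module $\pi_t(E\wedge H^{\wedge(\bullet+1)})$. Then $\gr_tE$ is the totalization of the cosimplicial Eilenberg-MacLane spectrum $\Sigma^tHM^\bullet$. A diagram of spectra concentrated in the single degree $t$ is determined, functorially, by the corresponding diagram of abelian groups, so the $G$-action on $\Sigma^tHM^\bullet$ is the one induced by the action on $M^\bullet$. By the K\"unneth formula, each $M^s$ is finite dimensional with trivial action. Therefore $\pi_j(\gr_tE)^{hG}$ is the cohomology in degree $t-j$ of the tensor product of the cochain complex of $BG$ with the complex associated to $M^\bullet$. The latter is the cobar complex, so
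\[
H^s(M^\bullet)=\Ext_A^{s,t}(H^*E,\F_p)=\Tor^A_{s,t}(H^*E)^\vee .
\]
The K\"unneth formula for complexes of vector spaces completes the proof.
\end{proof}

\begin{definition}
A class $y\in\pi_0(S^U)^{hG}$ is {\em detected at level $T$} if its image in $\pi_0(D_TS^U)^{hG}$ is non-zero.
\end{definition}

A class detected at level $T$ is detected at all higher levels. Since $D_TS^U=0$ for $T<\dim U$, detection at level $T$ implies $T\ge\dim U$.

\begin{ex}\label{ex:Elementary}
Let $G$ be an elementary abelian $p$-group, let $U$ be a sum of non-trivial one-dimensional complex representations and let $T=\dim_\R U$. The cosimplicial spectrum $\tau_{\le T}(S^U\wedge H^{\wedge(\bullet+1)})$ is constant with value $\Sigma^TH$, and the map $S^U\to D_TS^U=\Sigma^TH$ is a Thom class. The image of $a_U$ is thus the usual Euler class in $H^T(G)$. This is a product of non-zero elements in the polynomial subring of $H^*(G)$ generated by first Chern classes. Hence $a_U$ is detected at level $T$.
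\end{ex}

\section{Some background on the Singer construction}\label{sec:background}

Let $x\in H^2(\Z/p)$ be the first Chern class of a faithful character and consider the $A$-module
\[
L:=\Sigma H^*(\Z/p)[x^{-1}].
\]
It is one-dimensional in each degree. The group $\F_p^\times$ acts on $L$ by $A$-linear automorphisms. Writing $L_0$ for the invariants, the eigenspace decomposition is
\[
L=\bigoplus_{j=0}^{p-2}L_j,\qquad L_j:=x^jL_0.
\]

For $p=2$ we put $\beta=Sq^1$ and $P^i=Sq^{2i}$. For all $p$, let $A(r)\subset A$ be the finite subalgebra generated by $\beta,P^1,P^p,\ldots,P^{p^{r-1}}$, and let
\[
q_r:=2(p-1)p^r.
\]
The algebra $A$ is free over $A(r)$ and agrees with $A(r)$ in degrees less than $q_r$. By the Cartan formula, multiplication by $x^{p^r}$ on $L$ is $A(r)$-linear.

Part (1) of the following theorem is the algebraic form of the theorems of Lin ($p=2$) and Gunawardena ($p$ odd). Part (2) is the description of $L_0$ from which it is deduced in \cite{AGM}.

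\begin{theorem}[\hbox{\cite{LDMA}, \cite[Theorem 1.3 and \S2]{AGM}; see also \cite[\S3]{LNR}}]\label{thm:AGM}
1. The projection $\epsilon:L\to\F_p$ onto the part of degree zero is $A$-linear and induces an isomorphism $\Tor^A_{*,*}(L)\to\Tor^A_{*,*}(\F_p)$.\\
2. For $r\ge1$ there are graded $A(r)$-$A(r-1)$-bimodules $B(r)$ and bimodule maps $B(r)\to B(r+1)$ with the following properties. As a left $A(r)$-module, $B(r)$ is free, with one generator in each degree belonging to $q_r\Z$, and the generator of degree zero maps to that of $B(r+1)$. As a right $A(r-1)$-module, $B(r)$ is free. There are isomorphisms of $A(r)$-modules
\[
B(r)\otimes_{A(r-1)}\F_p\cong L_0,
\]
compatible with the maps $B(r)\to B(r+1)$.
\end{theorem}

We also need a bound for the internal degrees in the homology of $A(r)$:
\begin{equation}\label{eqn:May}
\Tor^{A(r)}_{s,u}(\F_p)=0\quad\text{unless}\quad 0\le u\le sp^{r+1}.
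\end{equation}
This can be read off from the May spectral sequence \cite[\S3.2]{RavenelBook}. Its $E_1$-term for $A(r)$ is generated as an algebra by classes with $s=1$ and $u<2p^r$ and, for odd $p$, by classes with $s=2$ and $u<2p^{r+1}$.

We let $K:=\ker\epsilon$, so that $\Tor^A_{*,*}(K)=0$. For an integer $a\ge1$, we let $K_a\subset K$ be the submodule of elements of degree greater than $-a$.

\section{Central extensions}\label{sec:Central}

In this section $G$ is a $p$-group, $Z\subset G$ is a central subgroup of order $p$ and $\bar G=G/Z$. We regard a spectrum $E$ with $\bar G$-action as a spectrum with $G$-action. The unit map $E\to E^{hZ}$ then induces the inflation map $E^{h\bar G}\to E^{hG}$. Recall that $\psi(T)=T^{10T}$.

\begin{theorem}\label{thm:Inflation}
Let $U$ be a representation of $\bar G$ and let $T\ge|G|$ be an integer. If $y\in\pi_0(S^U)^{h\bar G}$ is detected at level $T$, then its inflation in $\pi_0(S^U)^{hG}$ is detected at level $\psi(T)$.
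\end{theorem}

\begin{proof}
We begin with the usual approximation of the Tate construction by Thom spectra \cite{GreenleesMay}, keeping track of the action of $\bar G$. Let $V$ be the complex representation of $G$ induced from a faithful character of $Z$. Its real dimension is $v=2|G|/p\le T$. As $Z$ is central, it acts on $V$ through this character, and hence acts freely on $S(V)$.

For a spectrum $M$ with $G$-action, there is a natural cofiber sequence
\[
M_{hZ}\to M^{hZ}\to M^{tZ}
\]
of spectra with $\bar G$-action. The functor $(-)^{tZ}$ is exact and vanishes on spectra induced from the trivial subgroup of $Z$ \cite[\S I.1, \S I.3]{NS}. The map $S^{-V}\wedge M\to M$ given by $a_V$ therefore becomes an equivalence after applying $(-)^{tZ}$. For $N\ge1$, put
\[
P_NM:=\Sigma(S^{-NV}\wedge M)_{hZ}.
\]
We obtain natural $\bar G$-equivariant maps
\[
\theta_N:M^{hZ}\to M^{tZ}\simeq(S^{-NV}\wedge M)^{tZ}\to P_NM,
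\]
compatible with the transition maps $P_{N+1}M\to P_NM$ given by $a_V$. Now take $E=S^U$, let $\iota_N$ be the composition $E\to E^{hZ}\to P_NE$ and let $C_N$ be the cofiber of $\iota_N$.

We compute the cohomology of the underlying spectrum of $C_N$. Let $d=\dim U$, so $d\le T$. The underlying map of $\iota_N$ is the $d$-fold suspension of the corresponding map $\mS\to P_N\mS$. By the Thom isomorphism, $H^*P_N\mS$ is the part of $L$ in degrees greater than $-vN$, and the transition maps induce the inclusions. The kernel of $\pi_0H^{tZ}\to\pi_0P_NH$ is the image of $\pi_0(S^{-NV}\wedge H)^{hZ}$, which is zero since $N\ge1$. Thus $1\in\pi_0H^{tZ}=\F_p$ has non-zero image in $\pi_0P_NH=H_0P_N\mS$. This says that $\iota_N$ is injective in homology, and so
\begin{equation}\label{eqn:CohC}
H^*C_N=\Sigma^dK_{vN},
\end{equation}
compatibly with the transition maps. Each $H_iC_N$ has dimension at most one, so the $p$-group $\bar G$ acts trivially on it.

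Next, let $\lambda=3p^4T^2$ and $N_t=T\lambda^t$ for $0\le t\le T$, and put $N=N_T$. We claim that the map
\begin{equation}\label{eqn:Zero}
\pi_1(D_TC_N)^{h\bar G}\to\pi_1(D_TC_{N_0})^{h\bar G}
\end{equation}
is zero. For $1\le t\le T$ and $N'\ge1$, Lemma~\ref{lem:Tower}(3) and \eqref{eqn:CohC} give
\[
\pi_1(\gr_tC_{N'})^{h\bar G}\cong\bigoplus_{i+s=t-1}H^i(\bar G)\otimes\Tor^A_{s,t-d}(K_{vN'})^\vee .
\]
Here $s\le T$ and $|t-d|\le T$. By Lemma~\ref{lem:Tor} below, the map
\begin{equation}\label{eqn:Layer}
\pi_1(\gr_tC_{\lambda N'})^{h\bar G}\to\pi_1(\gr_tC_{N'})^{h\bar G}
\end{equation}
is zero whenever $N'\ge T$. Take $z\in\pi_1(D_TC_N)^{h\bar G}$. We show by induction on $t$ that $z$ maps to zero in $\pi_1(D_tC_{N_{T-t}})^{h\bar G}$. For $t=0$ this group vanishes, by Lemma~\ref{lem:Tower}(1). If the assertion holds for $t-1$, then the image of $z$ in $\pi_1(D_tC_{N_{T-t+1}})^{h\bar G}$ comes from $\pi_1(\gr_tC_{N_{T-t+1}})^{h\bar G}$, and the vanishing of \eqref{eqn:Layer} gives the assertion for $t$. The case $t=T$ is our claim.

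By Lemma~\ref{lem:Tower}(2) we have the exact sequence
\[
\pi_1(D_TC_N)^{h\bar G}\xrightarrow{\partial}\pi_0(D_TE)^{h\bar G}\to\pi_0(D_TP_NE)^{h\bar G}.
\]
The map $\partial$ factors through \eqref{eqn:Zero}, so $\partial=0$. Since $y$ is detected at level $T$, its image under
\begin{equation}\label{eqn:Detect}
E\xrightarrow{\iota_N}P_NE\to D_TP_NE
\end{equation}
is a non-zero element of $\pi_0(D_TP_NE)^{h\bar G}$.

It remains to pass from $\bar G$ to $G$. Let $T'=T+vN$ and write $M^\bullet=E\wedge H^{\wedge(\bullet+1)}$. As homotopy orbits commute with smashing with a spectrum with trivial action, we have $P_NM^\bullet=P_NE\wedge H^{\wedge(\bullet+1)}$. The spectrum $P_N\tau_{>T'}M^s$ has homotopy groups only in degrees $\ge T+2$. Hence $P_NM^\bullet\to P_N\tau_{\le T'}M^\bullet$ is an equivalence after applying $\tau_{\le T}$, and $\theta_N$ gives a map of cosimplicial spectra with $\bar G$-action
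\[
(\tau_{\le T'}M^\bullet)^{hZ}\to\tau_{\le T}P_N\tau_{\le T'}M^\bullet\simeq\tau_{\le T}P_NM^\bullet .
\]
Its totalization is a map $\gamma:(D_{T'}E)^{hZ}\to D_TP_NE$. By the naturality of $\theta_N$, the composition
\[
E\to E^{hZ}\to(D_{T'}E)^{hZ}\xrightarrow{\gamma}D_TP_NE
\]
is the map \eqref{eqn:Detect}. Taking homotopy fixed points for $\bar G$, we find that the inflation of $y$ has non-zero image in $\pi_0(D_{T'}E)^{hG}$.

Finally, $T\ge p\ge2$ gives $\lambda\le T^8$, so
\[
T'=T+vT\lambda^T\le T+T^{8T+2}\le T^{10T}.\qedhere
\]
\end{proof}

We still owe the algebraic estimate used above. Since $K$ is the union of the $K_b$ and $\Tor^A_{*,*}(K)=0$, each class in $\Tor^A_{*,*}(K_a)$ dies in some $\Tor^A_{*,*}(K_b)$. The lemma says how large $b$ has to be.

\begin{lemma}\label{lem:Tor}
Let $a\ge T\ge1$ and $b\ge3p^4T^2a$ be integers. Then the map
\[
\Tor^A_{s,u}(K_a)\to\Tor^A_{s,u}(K_b)
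\]
is zero for $s\le T$ and $|u|\le T$.
\end{lemma}

\begin{proof}
We first describe $\Tor^{A(i)}_{*,*}(L_0)$, following the argument of \cite[\S2]{AGM}. Let $F_\bullet\to\F_p$ be a free resolution over $A$. By Theorem~\ref{thm:AGM}(2), $B(i)\otimes_{A(i-1)}F_\bullet$ is a free resolution of $L_0$ over $A(i)$. The vector space
\[
Q_i:=\F_p\otimes_{A(i)}B(i)
\]
is one-dimensional in the degrees belonging to $q_i\Z$ and is zero in other degrees. The generators of $A(i-1)$ have degrees strictly between $0$ and $q_i$, so they act by zero on $Q_i$. Thus
\begin{equation}\label{eqn:TorL}
\Tor^{A(i)}_{s,*}(L_0)=Q_i\otimes\Tor^{A(i-1)}_{s,*}(\F_p).
\end{equation}
The change of rings map from $A(i)$ to $A(i+1)$ is the tensor product of a degree-preserving map $Q_i\to Q_{i+1}$, bijective in degree zero, with the change of rings map for $\F_p$. The colimit of the $Q_i$ is $\F_p$, in degree zero. We conclude:
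\begin{enumerate}
\item[(a)] The summands of \eqref{eqn:TorL} coming from non-zero degrees of $Q_i$ map to zero in $\Tor^A_{s,*}(L_0)$. In internal degree $u<q_{i-1}$, the summand coming from degree zero maps isomorphically onto $\Tor^A_{s,u}(L_0)$, for every $s$.
\end{enumerate}
Since $\epsilon$ vanishes on $L_j$ for $j\neq0$, Theorem~\ref{thm:AGM}(1) shows that $\Tor^A_{*,*}(L_0)=\Tor^A_{*,*}(L)$.

Let $r$ be minimal with $p^{r-1}>a$ and let $R\ge r$ be minimal with $p^R\ge Tp^r$. Then
\[
q_{r-1}>2a\ge a+T,\qquad p^r\le p^2a,\qquad p^R\le p^3Ta.
\]
In internal degree $u\le T$, the bar complex of $K_a$ involves only elements of $A$ of degree less than $a+T$. Thus $\Tor^{A(r)}_{s,u}(K_a)=\Tor^A_{s,u}(K_a)$. Take an element $z$ of this group.

We claim that $z$ maps to zero in $\Tor^{A(R)}_{s,u}(L)$. Multiplication by $x^{jp^R}$ is an isomorphism of $A(R)$-modules $\Sigma^{2jp^R}L_0\to L_j$. For $r\le i\le R$, \eqref{eqn:TorL} therefore gives
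\[
\Tor^{A(i)}_{s,*}(L)=\bigoplus_{j=0}^{p-2}\Sigma^{2jp^R}Q_i\otimes\Tor^{A(i-1)}_{s,*}(\F_p),
\]
compatibly with change of rings. Write the image of $z$ in $\Tor^{A(r)}_{s,u}(L)$ as $\sum_{j,\delta}z_{j,\delta}$, where $z_{j,\delta}$ is the component belonging to the part of $\Sigma^{2jp^R}Q_r$ of degree $\delta$. As $\Tor^A_{*,*}(K)=0$, the class $z$ maps to zero in $\Tor^A_{s,u}(L)$, so $z_{0,0}=0$ by (a). If $z_{j,\delta}\neq0$, then \eqref{eqn:May} gives $0\le u-\delta\le sp^r$, and hence
\[
|\delta|\le T+Tp^r<2p^R.
\]
But $\Sigma^{2jp^R}Q_R$ is concentrated in the degrees $2p^R(j+(p-1)\Z)$. It is thus zero in such a degree $\delta$, unless $(j,\delta)=(0,0)$. This proves the claim.

Next, consider the exact sequence
\[
\Tor^{A(R)}_{s+1,u}(L)\xrightarrow{\epsilon_*}\Tor^{A(R)}_{s+1,u}(\F_p)\to\Tor^{A(R)}_{s,u}(K)\to\Tor^{A(R)}_{s,u}(L).
\]
As $u<q_{R-1}$, the second group equals $\Tor^A_{s+1,u}(\F_p)$, and $\epsilon_*$ is surjective by (a) and Theorem~\ref{thm:AGM}(1). The last map is therefore injective, so $z$ maps to zero in $\Tor^{A(R)}_{s,u}(K)$.

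The module $K/K_b$ is concentrated in degrees $\le-b$. Computing with a minimal resolution of $\F_p$ and using \eqref{eqn:May}, we see that $\Tor^{A(R)}_{s+1,*}(K/K_b)$ is concentrated in degrees at most
\[
-b+(T+1)p^{R+1}\le-3p^4T^2a+2p^4T^2a<-T.
\]
Hence $\Tor^{A(R)}_{s,u}(K_b)\to\Tor^{A(R)}_{s,u}(K)$ is injective. Thus $z$ maps to zero in $\Tor^{A(R)}_{s,u}(K_b)$, and so also in $\Tor^A_{s,u}(K_b)$.
\end{proof}

\section{The case of an arbitrary $p$-group}\label{sec:General}

The Frattini subgroup $\Phi(G)$ of a $p$-group $G$ is the intersection of its maximal subgroups. Each maximal subgroup is normal of index $p$, and $G/\Phi(G)$ is elementary abelian.

\begin{theorem}\label{thm:Main}
Let $G$ be a non-trivial finite $p$-group, with $|\Phi(G)|=p^\ell$. Let $X$ be an $(n-1)$-connected $G$-space, $n\ge0$, and let $Y$ be a $G$-complex of dimension at most $d$ with $Y^G=\emptyset$. If there is a $G$-map $X\to Y$, then
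\[
n<\psi^\ell\bigl(2(d+1)|G|\bigr).
\]
\end{theorem}

\begin{proof}
Let $W$ be the sum of the non-trivial one-dimensional complex representations of $G/\Phi(G)$, let $U=(d+1)W$ and let $T=2(d+1)|G|$. Then $\dim_\R U\le T$. By Example~\ref{ex:Elementary}, the class $a_U$ for the group $G/\Phi(G)$ is detected at level $T$.

A non-trivial normal subgroup of a $p$-group contains a central subgroup of order $p$. We may therefore factor $G\to G/\Phi(G)$ as
\[
G=G_\ell\to G_{\ell-1}\to\ldots\to G_0=G/\Phi(G),
\]
where each map is surjective with central kernel of order $p$. Stable Euler classes are compatible with inflation. Applying Theorem~\ref{thm:Inflation} $\ell$ times, we find that $a_U\in\pi_0(S^U)^{hG}$ is detected at level $\psi^\ell(T)$. If $n\ge\psi^\ell(T)$, then $a_U$ has non-zero restriction to $EG^{(n)}$, by Lemma~\ref{lem:Tower}(1).

On the other hand, each proper subgroup of $G$ lies in a maximal subgroup, and so fixes a non-zero vector of $W$. Lemma~\ref{lem:Maps}(1, 2) gives $G$-maps
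\[
EG^{(n)}\to X\to Y\to S(U).
\]
By Lemma~\ref{lem:Maps}(3), $a_U$ restricts to zero on $EG^{(n)}$. Thus $n<\psi^\ell(T)$.
\end{proof}

\begin{corollary}\label{cor:BU}
Let $G$ and $\ell$ be as in Theorem~\ref{thm:Main}.\\
1. If $V$ and $W$ are non-zero representations with $W^G=0$ and there is a $G$-map $S(V)\to S(W)$, then
\[
\dim V\le\psi^\ell\bigl(2|G|\dim W\bigr).
\]
2. If $\ell\ge1$, then as $n\to\infty$,
\[
b_G(n)\ge\left(\frac{1}{40|G|}-o(1)\right)\frac{\log^{(\ell)}n}{\log^{(\ell+1)}n}.
\]
\end{corollary}

\begin{proof}
The sphere $S(V)$ is $(\dim V-2)$-connected and $S(W)$ is a $G$-complex of dimension $\dim W-1$, which gives (1).

For (2), take $T\ge2$ and put $u_i=\log\psi^{i+1}(T)$. Then $u_0=10T\log T>13$ and $u_{i+1}=10u_ie^{u_i}$. As $20u\le e^u$ for $u\ge13$, we have $2u_{i+1}\le e^{2u_i}$. It follows that
\[
\log^{(\ell)}\psi^\ell(T)\le2u_0=20T\log T.
\]
Taking $T=2|G|b_G(n)$, (1) gives $\log^{(\ell)}n\le20T\log T$ for large $n$, which implies the assertion.
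\end{proof}

\begin{remark}
Let $\Gamma$ be a $p$-toral group, that is, an extension of a finite $p$-group by a torus, and let $W$ be a representation with $W^\Gamma=0$. The group $\Gamma$ contains an increasing sequence of finite $p$-subgroups with dense union, so $W^G=0$ for one of these subgroups $G$. Theorem~\ref{thm:Main} for $G$ then gives an explicit value for the number denoted $n(\Gamma,mW)$ in \cite[Lemma 1]{DK}, for all $m$.
\end{remark}

\section{Dihedral groups and Real bordism}\label{sec:Dihedral}

Fix $j\ge2$. Let $\mu\subset\C^\times$ be the group of $2^j$th roots of unity and let $D=\mu\rtimes C_2$, where $C_2$ acts by complex conjugation. This is the dihedral group of order $2^{j+1}$. Let $\sigma$ be the sign representation of $C_2=D/\mu$. We write $\C(i)$ for the representation of $D$ on $\C$ in which $\zeta\in\mu$ acts by $\zeta^i$ and $C_2$ acts by conjugation. Then
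\[
W_D:=\sigma\oplus\C(2^{j-1})
\]
is the sum of the three non-trivial one-dimensional real representations of $D$.

We use the genuine $C_2$-spectrum $\BPR$, with cohomology graded over $RO(C_2)$. The facts we need are in \cite{HK}; see also \cite[Appendix A]{GM} for the coefficient ring. Real vector bundles, in the sense of Atiyah, have Thom isomorphisms in $\BPR$-cohomology. For $\CP^{N-1}$ with the conjugation action we have
\[
\BPR^\star(\CP^{N-1})=\BPR^\star[t]/(t^N),
\]
where $t$ is the Euler class of the Real line bundle $\xi=O(1)$. The Euler class of $\xi^{\otimes i}$ is the $i$-series $[i](t)$ of the formal group law of $BP$, with each generator $v_h$ replaced by its equivariant lift $\bar v_h$. Finally, let $a$ be the class of $S^0\to S^\sigma$ and put $\bar v_0=2$. Then the coefficient ring $\BPR^\star$ is the subring of
\begin{equation}\label{eqn:HK}
\Z_{(2)}[a,u^{\pm1},\bar v_1,\bar v_2,\ldots]/(a^{2^{h+1}-1}\bar v_h,\ h\ge0)
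\end{equation}
generated over $\Z_{(2)}$ by $a$ and the elements $u^{2^hi}\bar v_h$, $h\ge0$, $i\in\Z$.

\begin{theorem}\label{thm:Dihedral}
Let $X$ be an $(n-1)$-connected $D$-space.\\
1. If there is a $D$-map $X\to S(mW_D)$, $m\ge1$, then $n<4(2m)^j$.\\
2. If there is a $D$-map from $X$ to a $D$-complex of dimension $d$ without fixed points, then $n<4(2d+2)^j$. In particular,
\[
b_D(n)\ge\frac12\left(\frac n4\right)^{1/j}.
\]
\end{theorem}

\begin{proof}
Each proper subgroup of $D$ fixes a non-zero vector of $W_D$, so (2) follows from (1) and Lemma~\ref{lem:Maps}(2).

For (1), choose $h\ge1$ with $m<2^h\le2m$, and put $N=2^{hj}$ and $e=2^{h+1}-1$. The group $D$ acts freely on the closed manifold
\[
F:=S(N\C(1))\times S(e\sigma),
\]
which has dimension $2N+e-2<4N\le4(2m)^j$. By Lemma~\ref{lem:Maps}(1), it suffices to show that there is no $D$-map $F\to S(mW_D)$.

Suppose there is such a map. The lens space $Y=S(N\C(1))/\mu$ is, as a $C_2$-space, the circle bundle of $\xi^{\otimes2^j}$ over $\CP^{N-1}$. Our map gives a nowhere vanishing $C_2$-equivariant section of $m(\sigma\oplus\xi^{\otimes2^{j-1}})$ over $Y\times S(e\sigma)$. Hence the Euler class
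\[
\alpha:=a^m\cdot\bigl([2^{j-1}](t)\bigr)^m\in\BPR^\star[t]/(t^N)
\]
pulls back to zero on $Y\times S(e\sigma)$. By the cofiber sequence $S(e\sigma)_+\to S^0\to S^{e\sigma}$, the pullback of $\alpha$ to $Y$ is divisible by $a^e$. Since $a^e\bar v_h=0$, the class $\bar v_h\alpha$ pulls back to zero on $Y$. The Gysin sequence of $Y\to\CP^{N-1}$ now shows that $\bar v_h\alpha$ is a multiple of $[2^j](t)$.

Setting $\bar v_i=0$ in \eqref{eqn:HK} for all $i\neq h$ defines a ring homomorphism
\[
\BPR^\star\to\Lambda:=\F_2[a,u^{\pm1},\bar v_h]/(a^e\bar v_h).
\]
Over $\Lambda$, the series $[2](t)$ has leading term $\bar v_ht^{2^h}$, so the leading term of $[2^i](t)$ is a power of $\bar v_h$ times $t^{2^{hi}}$. In particular $[2^j](t)$ is zero in $\Lambda[t]/(t^N)$, and hence so is $\bar v_h\alpha$. But the coefficient of $t^{m2^{h(j-1)}}$ in $\bar v_h\alpha$ is $a^m$ times a power of $\bar v_h$. This is non-zero in $\Lambda$ because $m<e$, and $m2^{h(j-1)}<N$. This contradiction proves (1).
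\end{proof}

\section{Fields of quadratic and hermitian forms}\label{sec:Forms}

Let $\gamma$ be the tautological bundle over the Grassmannian of $k$-planes in $\R^n$. A {\em field of quadratic forms} is a continuous choice of a quadratic form on each fiber of $\gamma$. Dol'nikov and Karasev \cite[Theorem 3]{DK} proved that, for $k=2p^\alpha$ and each $m$, there is an integer $n(2,k,m)$ with the following property: for $n\ge n(2,k,m)$ and any $m$ fields of quadratic forms, there is a $k$-plane on which all $m$ forms are multiples of the Euclidean form. They show that one may take $n(2,4,1)=12$, but their proof gives no bound in general. Using an extraspecial group in place of their $p$-toral group, we obtain a bound with a single exponential.

\begin{corollary}\label{cor:Forms}
For $k=2p^\alpha$ and $m\ge1$, one may take
\[
n(2,k,m)=k+(2mk^5)^{20mk^5}.
\]
\end{corollary}

\begin{proof}
We first choose a subgroup $G\subset O(k)$ of prime power order at most $k^3$ which acts irreducibly on $\R^k$ and whose Frattini subgroup has prime order. If $k=2^i$, we take the image of the $i$th power of the dihedral group of order eight, acting on $(\R^2)^{\otimes i}$. This has order $2k^2$ and Frattini subgroup $\{\pm1\}$. Otherwise $p$ is odd and $\alpha\ge1$, and we take the Heisenberg group of order $p^{2\alpha+1}$, with a faithful irreducible representation on $\C^{p^\alpha}=\R^k$. Its Frattini subgroup is the center, of order $p$. The representation is irreducible over $\R$ since its character is not real.

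Let $W$ be the space of symmetric $k\times k$ matrices of trace zero. The eigenspaces of a $G$-invariant symmetric matrix are $G$-stable, so $W^G=0$. Let $X$ be the Stiefel manifold of orthonormal $k$-frames in $\R^n$, which is $(n-k-1)$-connected. Sending a frame to the traceless parts of the matrices of the $m$ forms in this frame defines a $G$-map $X\to mW$. If this map has no zero, we may normalize it to a $G$-map $X\to S(mW)$, and Theorem~\ref{thm:Main} gives
\[
n-k<\psi\bigl(2m\dim W\cdot|G|\bigr)\le\psi(2mk^5).\qedhere
\]
\end{proof}

\begin{ex}
Take $m\ge1$ continuous fields of hermitian forms on the tautological bundle over the Grassmannian of complex $2$-planes in $\C^n$. If $n\ge8m^2+2$, there is a plane on which all of them are multiples of the standard form.

Indeed, let $D\subset O(2)\subset U(2)$ be the dihedral group of order eight. Its representation on the traceless hermitian $2\times2$ matrices is $W_D$. The manifold $X$ of unitary $2$-frames in $\C^n$ is $(2n-4)$-connected. If no such plane existed, we would have a $D$-map $X\to S(mW_D)$, and Theorem~\ref{thm:Dihedral}(1) would give $2n-3<16m^2$. For fields obtained by restricting fixed hermitian forms on $\C^n$, a bound quadratic in $m$ was proved by linear algebra and convexity in \cite{KLV}.
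\end{ex}

\begin{remark}
The exponential in Theorem~\ref{thm:Inflation} arises because each of the $T$ layers $\gr_t$ is treated separately, and each use of Lemma~\ref{lem:Tor} multiplies $N$ by $3p^4T^2$. Theorem~\ref{thm:Dihedral} shows that this loss is not always necessary. We do not know whether $b_G$ is bounded below by a positive power of $n$ for every $p$-group $G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGM} J.~F. Adams, J.~H. Gunawardena and H. Miller, {\em The Segal conjecture for elementary abelian $p$-groups}. Topology {\bf 24} (1985), 435--460.

\bibitem{Bartsch} T. Bartsch, {\em On the existence of Borsuk-Ulam theorems}. Topology {\bf 31} (1992), 533--543.

\bibitem{BartschBook} T. Bartsch, {\em Topological methods for variational problems with symmetries}. Lecture Notes in Math. {\bf 1560}, Springer, 1993.

\bibitem{BCP} T. Bartsch, M. Clapp and D. Puppe, {\em A mountain pass theorem for actions of compact Lie groups}. J. Reine Angew. Math. {\bf 419} (1991), 55--66.

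\bibitem{Carlsson} G. Carlsson, {\em Equivariant stable homotopy and Segal's Burnside ring conjecture}. Ann. of Math. {\bf 120} (1984), 189--224.

\bibitem{Crabb} M.~C. Crabb, {\em A Borsuk-Ulam theorem for cyclic $p$-groups}. arXiv:2211.08087.

\bibitem{DK} V.~L. Dol'nikov and R.~N. Karasev, {\em Dvoretzky type theorems for multivariate polynomials and sections of convex bodies}. Geom. Funct. Anal. {\bf 21} (2011), 301--318.

\bibitem{GIKR} B. Gheorghe, D.~C. Isaksen, A. Krause and N. Ricka, {\em $\C$-motivic modular forms}. J. Eur. Math. Soc. {\bf 24} (2022), 3597--3628.

\bibitem{GreenleesMay} J.~P.~C. Greenlees and J.~P. May, {\em Generalized Tate cohomology}. Mem. Amer. Math. Soc. {\bf 113} (1995), no. 543.

\bibitem{GM} J.~P.~C. Greenlees and L. Meier, {\em Gorenstein duality for Real spectra}. Algebr. Geom. Topol. {\bf 17} (2017), 3547--3619.

\bibitem{HK} P. Hu and I. Kriz, {\em Real-oriented homotopy theory and an analogue of the Adams-Novikov spectral sequence}. Topology {\bf 40} (2001), 317--399.

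\bibitem{KW} N. Kitchloo and W.~S. Wilson, {\em The second real Johnson-Wilson theory and nonimmersions of $RP^n$}. Homology Homotopy Appl. {\bf 10} (2008), no. 3, 223--268.

\bibitem{KLV} E. Knill, R. Laflamme and L. Viola, {\em Theory of quantum error correction for general noise}. Phys. Rev. Lett. {\bf 84} (2000), 2525--2528.

\bibitem{LevSlice} M. Levine, {\em The Adams-Novikov spectral sequence and Voevodsky's slice tower}. Geom. Topol. {\bf 19} (2015), 2691--2740.

\bibitem{LDMA} W.~H. Lin, D.~M. Davis, M.~E. Mahowald and J.~F. Adams, {\em Calculation of Lin's Ext groups}. Math. Proc. Cambridge Philos. Soc. {\bf 87} (1980), 459--469.

\bibitem{LNR} S. Lun{\o}e-Nielsen and J. Rognes, {\em The topological Singer construction}. Doc. Math. {\bf 17} (2012), 861--909.

\bibitem{MMS} W. Marzantowicz, D. de Mattos and E.~L. dos Santos, {\em Bourgin-Yang versions of the Borsuk-Ulam theorem for $p$-toral groups}. arXiv:1302.1494.

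\bibitem{Meyer} D.~M. Meyer, {\em $\Z/p$-equivariant maps between lens spaces and spheres}. Math. Ann. {\bf 312} (1998), 197--214.

\bibitem{NS} T. Nikolaus and P. Scholze, {\em On topological cyclic homology}. Acta Math. {\bf 221} (2018), 203--409.

\bibitem{RavenelSegal} D.~C. Ravenel, {\em The Segal conjecture for cyclic groups and its consequences}. Amer. J. Math. {\bf 106} (1984), 415--446.

\bibitem{RavenelBook} D.~C. Ravenel, {\em Complex cobordism and stable homotopy groups of spheres}. Second edition, AMS Chelsea, 2004.

\bibitem{Stolz} S. Stolz, {\em The level of real projective spaces}. Comment. Math. Helv. {\bf 64} (1989), 661--674.

\end{thebibliography}

\end{document}
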